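\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\bl}{\mathfrak b}
\newcommand{\GB}{\mathfrak B}
\newcommand{\PM}{\mathfrak M}
\newcommand{\M}{\mathbf M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\X}{\mathbf X}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\cvd}{\xrightarrow{(d)}}

\title{The two thresholds of block-weighted random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
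\maketitle

\begin{abstract}
We study a random planar map with $n$ edges and a weight $u_n$ per $2$-connected block, together with its quadrangulation, for an arbitrary sequence of positive weights $(u_n)$. For constant weights, the scaling limit is known to switch from the Brownian sphere to the Brownian tree at $9/5$. We show that this switch involves two different thresholds. The first is a critical window $u_n-9/5=O(n^{-1/3})$, in which the limits form a one-parameter family of L\'evy trees. Above the window the limit is the Brownian tree. Below it there is a giant block, but the map converges to the Brownian sphere in the Gromov--Hausdorff--Prokhorov sense if and only if $9/5-u_n\gg n^{-1/5}(\log n)^{4/5}$. Between the two thresholds no rescaling has a non-trivial Gromov--Hausdorff limit, and we find the limit laws of the diameter and of the distances between random vertices. We also prove that Tutte's bijection is asymptotically an isometry on uniform $2$-connected maps.
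\end{abstract}

\section{Introduction}

Scaling limits sort random planar maps into a few universality classes. Uniform quadrangulations \cite{LG13,Mie13}, uniform maps \cite{BJM14} and uniform simple quadrangulations \cite{ABA17} of size $n$ have diameter of order $n^{1/4}$ and converge to the \emph{Brownian sphere} $\mathcal S$. Maps made of many small pieces glued along a tree have diameter of order $n^{1/2}$ and converge to the \emph{Brownian tree} $\mathcal T^{(2)}$ \cite{Ald93,Stu20}.

One can move from the first behaviour to the second by giving a weight $u$ to each block. Fleurat and Salvy \cite{FS24} studied this model, whose transition is at $u_C=9/5$. They proved convergence to the Brownian tree for $u>u_C$ (for maps this goes back to Stufler \cite{Stu20}) and to the stable tree $\mathcal T^{(3/2)}$ for $u=u_C$. For $u<u_C$ they proved that the quadrangulations converge to $\mathcal S$. Stufler \cite{Stu26} has since shown that uniform $2$-connected maps converge to $\mathcal S$. This settles the maps for $u<u_C$, and he also treats weights that depend on the size of the block. Bouttier, Guitter and Manet \cite{BGM26} computed the two-point function of the quadrangulations in each phase.

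In all these results the weights stay fixed as $n\to\infty$. They do not describe how one phase turns into another, a question raised at the end of \cite{FS24} by analogy with the Erd\H os--R\'enyi graph. We answer it by allowing any dependence of $u$ on $n$.

\paragraph{Model.} Let $\M_{n,u}$ be a rooted planar map with $n$ edges, chosen with probability proportional to $u^{b(\m)}$, where $b(\m)$ is the number of blocks of $\m$. Given a sequence $(u_n)$ in $(0,\infty)$, we put $\M_n=\M_{n,u_n}$ and let $\Q_n$ be the image of $\M_n$ by Tutte's bijection. Thus $\Q_n$ is a quadrangulation with $n$ faces and a weight $u_n$ per simple component. The distance to criticality is measured by
\[
\eps=\frac{9-5u}{3(3+u)}\qquad\text{and}\qquad \lambda_n=\tfrac32\,(2n)^{1/3}\,\eps ,
\]
evaluated at $u=u_n$. Note that $\eps$ has the sign of $u_C-u$, and that $\eps\sim\frac{25}{72}(u_C-u)$ near $u_C$.

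\paragraph{Results.} Table~\ref{tab} summarises Theorems~\ref{thm:blocks}, \ref{thm:main} and \ref{thm:hairy}. Every sequence $(u_n)$ has a subsequence that falls in one of its four rows, so the classification is complete. Constant sequences give back the scaling limits of \cite{FS24} and \cite[Corollary~1.3]{Stu26}.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & Largest block & Diameter & Scaling limit\\ \hline
$-\eps\gg n^{-1/3}$ & $o(n^{2/3})$ & $(|\eps|n)^{1/2}$ & Brownian tree\\
$\lambda_n\to\lambda\in\mathbb R$ & $n^{2/3}$ & $n^{1/3}$ & L\'evy tree $\mathcal T_\lambda$\\
$n^{-1/3}\ll\eps=O(n^{-1/5}\log^{4/5}n)$ & $\eps n$ & $\eps^{-1}\log(\eps^3n)$ & none\\
$\eps\gg n^{-1/5}\log^{4/5}n$ & $\eps n$ & $(\eps n)^{1/4}$ & Brownian sphere
\end{tabular}
\caption{Orders of magnitude and Gromov--Hausdorff--Prokhorov limits of $\M_n$ and $\Q_n$.}
\label{tab}
\end{table}

The third row has no counterpart for a constant weight $u$. A giant block appears as soon as $\eps\gg n^{-1/3}$, and its diameter is of order $(\eps n)^{1/4}$. However, a typical vertex lies at distance of order $1/\eps$ from it, and the farthest vertices lie at distance of order $\eps^{-1}\log(\eps^3n)$. The block therefore governs typical distances only when $\eps\gg n^{-1/5}$, and the diameter only when $\eps\gg n^{-1/5}\log^{4/5}n$. At $\eps\asymp n^{-1/5}$, distances between random vertices are those of a Brownian sphere to which an independent exponential length is added at each endpoint.

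Whenever a scaling limit exists, $\M_n$ and $\Q_n$ converge jointly to the same space. In the last row this rests on Theorem~\ref{thm:tutte}, which extends to $2$-connected maps a theorem of Leh\'ericy \cite{Leh22} on uniform maps. It also gives a short proof of Stufler's theorem on $2$-connected maps.

Several ideas are borrowed. The Galton--Watson description of the block tree comes from \cite{AB19,FS24}, and the comparison of distances by a law of large numbers along branches from \cite{Stu20,FS24}. Our treatment of condensation follows the one-big-jump approach of \cite{AL11,Kor15}, and we condition trees through bridges as in \cite{Duq03}. Stable excursions with a drift were obtained by Kortchemski and Marzouk \cite{KM23} as limits of \L ukasiewicz paths of trees conditioned on their numbers of vertices and leaves. Exchangeability is used as in \cite{ABW17}, and the contiguity of cores as in \cite{Stu26}.

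Section~\ref{sec:tree} gives estimates on the block tree that are uniform in $u$. Section~\ref{sec:blocks} deals with the largest block, and Section~\ref{sec:limits} with scaling limits. Throughout, $N=2n$, and we drop the index $n$ from $u_n$. The constants $c,C>0$ depend neither on $n$ nor on $u$, and $a\asymp b$ means $cb\le a\le Cb$. We write w.h.p.\ for ``with probability tending to $1$''.

\section{Tree decomposition of maps}\label{sec:tree}

\subsection{The block tree}

All maps are planar and rooted at a half-edge. A map $\m$ has $|\m|$ edges, vertex set $V(\m)$ and graph distance $d_\m$. We denote by $\nu_\m$ the uniform probability on $V(\m)$, and by $\pi_\m$ the probability proportional to the degrees.

Tutte's bijection $\varphi$ puts a white vertex in each face of $\m$ and joins it to the corners of that face. The vertices of $\m$ become the black vertices of the quadrangulation $\varphi(\m)$, its edges become faces, and its half-edges become edges. On black vertices, $d_{\varphi(\m)}\le 2d_\m$.

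\begin{remark}\label{rem:measures}
The Cori--Vauquelin--Schaeffer bijection draws one edge of a tree in each face of $\varphi(\m)$. It thereby assigns distinct incident vertices to the faces, and only two vertices are left out. By picking a uniform face, we can couple samples of $\nu_{\varphi(\m)}$, $\pi_{\varphi(\m)}$ and $\pi_\m$ so that they lie on a common face with probability at least $1-2/|\m|$ (compare \cite[Lemma 5.1]{ABW17}). These three measures on $\varphi(\m)$ are therefore interchangeable in all our statements.
\end{remark}

Let $b_j$ be the number of $2$-connected maps with $j$ edges, and let $B_j$ be a uniform one. Then $\varphi(B_j)$ is a uniform simple quadrangulation with $j$ faces. By Tutte's formulas, $\beta_j=b_j(4/27)^j$ satisfies
\[
\beta_j\sim\tfrac2{27}\sqrt{3/\pi}\;j^{-5/2},\qquad \sum_{j\ge1}\beta_j=\tfrac13,\qquad \sum_{j\ge1}j\beta_j=\tfrac49 .
\]

We recall the decomposition of \cite[Sections 2 and 3]{FS24}. A map $\m$ is encoded by a plane tree $T$ with $\#T=2|\m|+1$ vertices, and a block $\bl_v$ for each internal vertex $v$. The root $\varnothing$ carries the block that contains the root of $\m$. A vertex $v$ has one child for each half-edge of $\bl_v$, and the subtree of this child encodes the \emph{pendant map} hung in the corresponding corner. The same tree describes $\varphi(\m)$, with blocks $\varphi(\bl_v)$ and pendant parts inserted in edges.

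Write $|v|$ for the height of $v$. Let $x_v$ be the origin of the half-edge associated with $v$, and $e_v$ the corresponding edge of $\varphi(\m)$; for $v=\varnothing$ we use the root half-edge. The following properties are immediate.
\begin{itemize}
\item The family $(x_v)_{v\neq\varnothing}$ lists each vertex of $\m$ as many times as its degree.
\item Blocks and pendant parts are isometrically embedded, both in $\m$ and in $\varphi(\m)$.
\item The part encoded by the subtree of $v$ is attached to the rest only through $x_v$ in $\m$, and only through the two ends of $e_v$ in $\varphi(\m)$.
\end{itemize}

Under the Boltzmann law $\PP_u$ of \cite{FS24}, $T$ is a Galton--Watson tree, and given $T$ the blocks are independent and uniform of the prescribed sizes. The map $\M_{n,u}$ has law $\PP_u(\,\cdot\mid|\m|=n)$. We call $\T_n$ the tree of $\M_n$. The offspring variable $\xi$ takes even values, and
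\[
\PP(\xi=2j)=A\,\beta_j\,e^{-2\theta j}\qquad(j\ge1).
\]
With $m=\EE\xi$ and $\sigma^2=\operatorname{Var}\xi$, the parameters are
\[
\begin{array}{lllll}
u\le u_C:& A=\dfrac{3u}{3+u},& \theta=0,& m=1-\eps,& \sigma=\infty,\\[3mm]
u>u_C:& A=\dfrac1{4\omega(1-\omega)},& e^{-2\theta}=\tfrac{27}4\omega^2(1-\omega),& m=1,& \sigma^2=\dfrac{\omega}{3\omega-2},
\end{array}
\]
where $\omega=\sqrt{1-1/u}$. The second line restates the formulas of \cite{FS24} with Tutte's parametrisation $\sum_{j\geq 0} b_j(\omega^2(1-\omega))^j=\omega(4-3\omega)$. Since $1-e^{-2\theta}=\frac14(3\omega-2)^2(3\omega+1)$, we have
\begin{equation}\label{eq:near}
A\to\tfrac98,\qquad\theta\sim\tfrac32\eps^2,\qquad\sigma^2\sim\frac1{3|\eps|}\qquad\text{as }u\downarrow u_C .
\end{equation}
In particular $\sigma^2\asymp1/|\eps|$ on the whole of $(u_C,\infty)$.

\subsection{Uniform estimates}

Let $\hat\xi$ be the size-biased version of $\xi$. For $s\in[0,1]$ put $\Psi(s)=\EE[(1-s)^\xi-1+s\xi]$, a non-decreasing function.

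\begin{lemma}\label{lem:law}
\begin{enumerate}
\item For all $u$ and $x\geq1$, $\PP(\hat\xi\ge x)\le Cx^{-1/2}$ and $\PP(\xi\ge x)\le Cx^{-3/2}$. Moreover $\Psi(s)\le Cs^{3/2}$.
\item For $u\ge1$, $\Psi(s)\ge c\min(s^{3/2},\sigma^2s^2)$, and $1-|\EE e^{it\xi}|^2\ge c\min(|t|^{3/2},\sigma^2t^2)$ for $|t|\le\pi/2$.
\item For $u>u_C$, $\EE\xi^3\le C\sigma^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $\hat\xi/2$ is proportional to $j\beta_je^{-2\theta j}$, so it is stochastically largest for $\theta=0$. This gives the first bound, and the second follows because $m\le1$. The third follows from $(1-s)^k-1+ks\le\min(ks,k^2s^2)$.

We claim that $\EE[\xi^2;\xi\le x]\ge c\min(x^{1/2},\sigma^2)$ for $u\ge1$ and $x\ge2$. For $u\in[1,2]$ we have $A\asymp1$, $\theta\le C$ and $\sigma^2\asymp\theta^{-1/2}$, so the claim and item~3 follow by comparing sums with integrals. For $u\ge2$ we have $\sigma\asymp1$, $\PP(\xi=2)=\omega/2\ge1/3$ and $\PP(\xi=2j)\le Ce^{-cj}$, so both are clear.

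Item~2 follows from the claim and two inequalities. First, $(1-s)^k-1+ks\ge ck^2s^2$ for $2\le k\le2/s$. Second, since $\PP(\xi=0)\ge1/2$,
\[
1-|\EE e^{it\xi}|^2\ge\EE[1-\cos t\xi]\ge ct^2\,\EE[\xi^2;\xi\le\pi/|t|].\qedhere
\]
\end{proof}

Let $q_h$ be the $\PP_u$-probability that $T$ has height at least $h$.

\begin{lemma}\label{lem:height}
We always have $q_h\le m^h$. If $u\ge1$, then $q_h\le C(h^{-2}+\sigma^{-2}h^{-1})$. If $1\le u<u_C$ and $h\ge1/\eps$, then $q_h\asymp\eps^2m^h$.
\end{lemma}

\begin{proof}
We have $q_0=1$ and $q_{h+1}=mq_h-\Psi(q_h)$, whence the first bound. Since $q_i-q_{i+1}\ge\Psi(q_i)$,
\[
h\le\int_{q_h}^1\frac{ds}{\Psi(s)}\le C\bigl(q_h^{-1/2}+\sigma^{-2}q_h^{-1}\bigr),
\]
whence the second. For $1\le u<u_C$ we have $\Psi(s)\asymp s^{3/2}$ and $q_{h+1}\ge\PP(\xi>0)\,q_h\ge q_h/4$. The mean value theorem then gives $q_{h+1}^{-1/2}-(mq_h)^{-1/2}\asymp1$. Multiplying by $m^{(h+1)/2}$ and summing, we get $m^{h/2}q_h^{-1/2}\asymp\sum_{i\le h}m^{i/2}$. This is of order $1/\eps$ when $h\ge1/\eps$.
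\end{proof}

\subsection{Distances along a branch}

By \cite[Theorem 3.7]{CFGN15}, for each $\delta>0$ the probability that $\diam B_j\ge j^{1/4+\delta}$ is $O(\exp(-j^{\gamma}))$ for some $\gamma>0$. The same then holds for $\varphi(B_j)$. Since $\frac14\cdot\frac7{10}<\frac2{11}$, and since a block with $j$ edges has diameter at most $2j$ in either model, a union bound gives the following fact.
\begin{equation}\label{eq:diam}
\parbox{0.85\textwidth}{If $O(n)$ blocks are uniform given their sizes, and these sizes are at most $n^{7/10}$, then w.h.p.\ all their diameters are at most $n^{2/11}$.}
\end{equation}

From now on we treat maps and quadrangulations together, and $d$ is the graph distance in the model considered. For maps, let $D$ be the distance in $B_{\hat\xi/2}$ from the root vertex to the origin of a uniform half-edge. For quadrangulations, let $D$ be the distance in $\varphi(B_{\hat\xi/2})$ from the root vertex to the nearer end of a uniform edge. Put
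\[
\kappa=\kappa(u)=\EE D .
\]
This constant depends on the model, and is the one of \cite{FS24}.

The diameter bound and Lemma~\ref{lem:law} give $\EE D^{3/2}\le C\,\EE\hat\xi^{2/5}\le C$. Blocks of size $1$ alone give $\kappa\ge c$. The law of $\hat\xi$ does not depend on $u\le u_C$, so $\kappa$ is equal to $\kappa_C:=\kappa(u_C)$ on $(0,u_C]$. It is continuous at $u_C$ by dominated convergence.

Let $R(v)=d(x_\varnothing,x_v)$. Call $v$ \emph{bad} if the blocks of its strict ancestors have diameter at most $n^{2/11}$ and yet
\begin{equation}\label{eq:lln}
\bigl|R(v)-\kappa|v|\bigr|\le C_0\bigl(n^{-1/11}|v|+n^{2/11}\log^2n\bigr)
\end{equation}
fails. Here $C_0$ is a large constant.

\begin{lemma}\label{lem:bad}
For all $u$ and $h$, the $\PP_u$-expected number of bad vertices at height $h$ is at most $2m^he^{-c\log^2n}$.
\end{lemma}

\begin{proof}
Let $v_0=\varnothing,\dots,v_h=v$ be the ancestors of $v$. For maps put $y_i=x_{v_i}$. For quadrangulations let $y_i$ be the end of $e_{v_i}$ nearer to $x_\varnothing$; by bipartiteness the other end is farther by exactly $1$. In both cases, any vertex of the part encoded by the subtree of $v_i$ is joined to $x_\varnothing$ by a geodesic through $y_i$. Hence, with $D_i=d(y_i,y_{i+1})$,
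\[
R(v)-(D_0+\dots+D_{h-1})\in\{0,1\}.
\]
For quadrangulations, it also follows that $y_{i+1}$ is the end of $e_{v_{i+1}}$ nearer to $y_i$.

By the many-to-one formula, the expectation of a sum over $|v|=h$ is $m^h$ times an expectation along a spine. The blocks of the spine are independent copies of $B_{\hat\xi/2}$, each with a uniform marked half-edge. For quadrangulations, which end of the root edge of the $i$-th block is $y_i$ is decided by the previous blocks, and a uniform simple quadrangulation is invariant under reversal of its root edge. So in both models the $D_i$ are independent copies of $D$, as observed in \cite{FS24}.

Let $t=n^{2/11}$. From $\EE D^{3/2}\le C$ we get $|\kappa-\EE[D\wedge t]|\le Ct^{-1/2}$ and $\EE[(D\wedge t)^2]\le Ct^{1/2}$. Take $x=ht^{-1/2}+t\log^2n$. By Bernstein's inequality, $\sum_{i<h}D_i\wedge t$ deviates from its mean by more than $x$ with probability at most
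\[
2\exp\Bigl(-\frac{cx^2}{ht^{1/2}+tx}\Bigr)\le2e^{-c\log^2n}.
\]
At a bad vertex all the $D_i$ are at most $t$, so such a deviation occurs if $C_0$ is large enough.
\end{proof}

\section{Study of the size of the largest block}\label{sec:blocks}

Let $\LB_1\ge\LB_2$ be the two largest block sizes of $\M_n$.

\begin{theorem}\label{thm:blocks}
\begin{enumerate}
\item If $\lambda_n\to+\infty$, then $\LB_1=(1+\oP(1))\,\eps n$ and $\LB_2=\OP(n^{2/3})$.
\item If $\lambda_n\to\lambda\in\mathbb R$, then $\LB_1/n^{2/3}$ is tight in $(0,\infty)$.
\item If $\lambda_n\to-\infty$, then $\LB_1=\oP(n^{2/3})$. If moreover $\eps\to0$, then $\LB_1=(1+\oP(1))\log(|\eps|^3n)/(3\eps^2)$.
\end{enumerate}
\end{theorem}

The proof provides the structural information needed in Section~\ref{sec:limits}. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and $W_k=\sum_{i\le k}(\xi_i-1)$. By the cycle lemma, a forest of $l$ independent Galton--Watson trees has $k$ vertices with probability $\frac lk\PP(W_k=-l)$. The identity remains true if the same upper bound is imposed on all outdegrees and on $\xi_1,\dots,\xi_k$.

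\subsection{Subcritical case}

Here $\lambda_n\to+\infty$, that is, $\eps^3n\to+\infty$. We allow $u$ to tend to $0$ arbitrarily fast.

\begin{lemma}\label{lem:jump}
Uniformly in $u<u_C$, we have $\PP_u(|\m|=k)\sim A\,\beta_{\lceil\eps k\rceil}$ as $\eps^3k\to\infty$.
\end{lemma}

\begin{proof}
With probability $p=u/(3+u)$ the variable $\xi$ is distributed as $2\zeta$, where $\PP(\zeta=j)=3\beta_j$ for $j\ge1$; otherwise it is $0$. The law of $\zeta$ does not depend on $u$, and $\EE\zeta=4/3$. Let $Z_j$ be a sum of $j$ independent copies of $\zeta$. The local one-big-jump theorem \cite{DDS08,Ber19} states that
\[
\PP(Z_j=k)\sim j\,\PP\bigl(\zeta=\lceil k-\tfrac43j\rceil\bigr),\qquad\text{uniformly in $j\ge1$ as }(k-\tfrac43j)/j^{2/3}\to\infty .
\]
Let $J-1$ be binomial with parameters $2k$ and $p$. Conditioning on the number of non-zero $\xi_i$, we get
\[
\PP_u(|\m|=k)=\frac{\PP(W_{2k+1}=-1)}{2k+1}=p\sum_{j\ge1}\PP(J=j)\,\frac{\PP(Z_j=k)}j .
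\]
By Hoeffding's inequality, the indices with $|j-1-2kp|>k^{3/5}$ contribute at most $2p\exp(-k^{1/5})$, which is negligible. For the others, $k-\frac43j=\eps k+O(k^{3/5})$, and $\eps k\gg k^{2/3}$. As $3p=A$, the result follows.
\end{proof}

\begin{lemma}\label{lem:wlln}
Let $\m_1,\dots,\m_j$ be independent with law $\PP_u$ and trees $T_1,\dots,T_j$, where $j\le2\eps n$. Then $\max_i\#T_i=\oP(n)$. If $F$ is a function of a map, possibly depending on $n$, with $0\le F\le\#T$, then
\[
\sum_{i\le j}F(\m_i)=j\,\EE_uF+\oP(n).
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. By Lemma~\ref{lem:jump}, for $n$ large,
\[
j\,\EE_u[\#T;\#T>\delta n]\le C\eps n\sum_{k\ge\delta n/3}k(\eps k)^{-5/2}\le C\delta^{-1/2}\,n\,(\eps^3n)^{-1/2}=o(n).
\]
So w.h.p.\ no tree has more than $\delta n$ vertices, and discarding such trees changes the mean of the sum by $o(n)$. Since $\EE_u\#T=1/\eps$, the truncated sum has variance at most $j\delta n/\eps\le2\delta n^2$. Now let $\delta\to0$.
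\end{proof}

When $\M_n$ has a unique largest block, we re-root $\M_n$ at a uniform half-edge of this block. This does not affect the metric spaces $\M_n$ and $\Q_n$. Call $\GB$ the rooted block, $K$ its size, and $\PM_1,\dots,\PM_{2K}$ its pendant maps. Their trees $T_1,\dots,T_{2K}$ have $N$ vertices in total.

\begin{proposition}\label{prop:structure}
W.h.p.\ the largest block is unique, and $K=(1+\oP(1))\eps n$. Given $K$, the block $\GB$ is distributed as $B_K$ and is independent of the family $(\PM_i)$, which is exchangeable. For $j=\lfloor\frac32\eps n\rfloor$, the total variation distance between the law of $(\PM_1,\dots,\PM_j)$ and $\PP_u^{\otimes j}$ tends to $0$.
\end{proposition}

\begin{proof}
The weight of a map does not depend on its root. Re-rooting in a block with $2k$ of the $2n$ half-edges therefore multiplies probabilities by $n/k$. Thus, if $|\bl|=k$, and if the trees of $\m_1,\dots,\m_{2k}$ have $N$ vertices in total and all their blocks have size less than $k$, then
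\begin{equation}\label{eq:reroot}
\PP\bigl(\GB=\bl,\ \PM_i=\m_i\text{ for all }i\bigr)=\frac nk\cdot\frac{A\beta_k}{\PP_u(|\m|=n)}\cdot\frac1{b_k}\prod_{i\le2k}\PP_u(\m_i).
\end{equation}
This proves the second assertion.

Fix a small $\eta>0$ and let $I$ be the set of integers $k$ with $|k-\eps n|\le\eta\eps n$. Call $(\m_1,\dots,\m_j)$ \emph{typical} if its trees have outdegrees less than $\eps n$, and if their total number $r$ of vertices satisfies $|r-\frac34N|\le\eta n/2$. An independent sample of $\PP_u$ is typical w.h.p. Indeed Lemma~\ref{lem:wlln} controls $r$, and the expected number of outdegrees at least $\eps n$ is at most $(j/\eps)\,C(\eps n)^{-3/2}\to0$.

Fix a typical tuple. Sum \eqref{eq:reroot} over $k\in I$, over $\bl$, and over the other $2k-j$ maps, keeping only those whose trees have outdegrees less than $\eps n$. By the cycle lemma, the ratio of $\PP(K\in I,\ \PM_i=\m_i\text{ for }i\le j)$ to $\prod_{i\le j}\PP_u(\m_i)$ is at least
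\[
\sum_{k\in I}\frac nk\cdot\frac{A\beta_k}{\PP_u(|\m|=n)}\cdot\frac{2k-j}{N-r}\;\PP\Bigl(W_{N-r}=j-2k,\ \max_{i\le N-r}\xi_i<\eps n\Bigr).
\]
By Lemma~\ref{lem:jump}, the product of the three fractions is at least $1-C\eta-o(1)$. As $W_{N-r}$ has the parity of $j$, the probabilities add up to
\[
\PP\Bigl(\tfrac12(j-W_{N-r})\in I,\ \max_{i\le N-r}\xi_i<\eps n\Bigr).
\]
This tends to $1$, uniformly in $r$. Indeed, the maximum is less than $\eps n$ w.h.p. Truncating the $\xi_i$ at $\eps n$ changes the mean of $W_{N-r}$ by at most $Cn(\eps n)^{-1/2}=o(\eps n)$, and leaves a variance at most $Cn(\eps n)^{1/2}=o((\eps n)^2)$. Finally, $\frac12(j-\EE W_{N-r})$ is within $\eta\eps n/4+1$ of $\eps n$.

The ratio is thus at least $1-C\eta-o(1)$ on a set of $\PP_u^{\otimes j}$-probability $1-o(1)$. Letting $\eta\to0$ proves the first and third assertions.
\end{proof}

By exchangeability, the last $j$ pendant maps are also close to an independent sample. W.h.p.\ the first $j$ and the last $j$ together cover all of them. A first moment bound therefore gives $\LB_2=\OP(n^{2/3})$, which proves item~1 of Theorem~\ref{thm:blocks}. Moreover, for $F$ as in Lemma~\ref{lem:wlln},
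\begin{equation}\label{eq:forest}
\max_{i\le2K}\#T_i=\oP(n),\qquad\sum_{i\le2K}F(\PM_i)=2\eps n\,\EE_uF+\oP(n).
\end{equation}
For the sum, apply the lemma to the first $j$ maps, and bound the remaining terms above and below by the sums over the last $\lfloor(\frac12\pm\delta)\eps n\rfloor$ maps.

\subsection{Critical and supercritical cases}\label{sec:walk}

For $\lambda\in\mathbb R$, put $\vartheta=(\frac23\max(-\lambda,0))^2$ and
\begin{equation}\label{eq:psi}
\psi_\lambda(s)=(s+\vartheta)^{3/2}-\vartheta^{3/2}+\lambda s .
\end{equation}
We treat two cases together, with the notation
\[
\begin{array}{lll}
\lambda_n\to-\infty:& a_n=\sigma\sqrt n,&\psi(s)=s^2,\\[1mm]
\lambda_n\to\lambda\in\mathbb R:& a_n=\frac23N^{2/3},&\psi=\psi_\lambda .
\end{array}
\]
By \eqref{eq:near}, $\sigma^6=o(n)$ in the first case and $\sigma^6\ge cn$ in the second. Here and in Section~\ref{sec:trees}, constants may depend on $\lambda$. Hence in both cases
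\begin{equation}\label{eq:an}
\sqrt n\le a_n\le Cn^{2/3},\qquad a_n^2\le C\sigma^2n .
\end{equation}
Let $Y$ be the L\'evy process without negative jumps such that $\EE e^{-sY_t}=e^{t\psi(s)}$. The density $f_t$ of $Y_t$ is Gaussian, or is a shifted and exponentially tilted stable density. It is bounded, continuous and positive.

\begin{lemma}\label{lem:llt}
We have $W_N/a_n\cvd Y_1$. If $k/N\to t>0$, then $\frac12a_n\PP(W_k=x)-f_t(x/a_n)\to0$, uniformly over the integers $x$ with the parity of $k$.
\end{lemma}

\begin{proof}
In the first case Lyapunov's condition holds, because $\EE\xi^3/(\sigma^3\sqrt N)\le C\sigma^3/\sqrt N\to0$. In the second case, for $s\ge0$,
\[
\log\EE e^{-sW_N/a_n}=\frac{N(1-m)s}{a_n}+N\,\EE\Bigl[e^{-s\xi/a_n}-1+\frac{s\xi}{a_n}\Bigr]+o(1).
\]
The first term tends to $\max(\lambda,0)\,s$. By \eqref{eq:near} we have $\theta a_n\to\vartheta$. The second term is then a Riemann sum, which converges by domination to
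\[
\frac3{4\sqrt\pi}\int_0^\infty(e^{-sx}-1+sx)\,e^{-\vartheta x}x^{-5/2}\,dx=(s+\vartheta)^{3/2}-\vartheta^{3/2}-\tfrac32\vartheta^{1/2}s .
\]
The total is $\psi_\lambda(s)$, which proves the first claim.

By Lemma~\ref{lem:law} and \eqref{eq:an}, $|\EE e^{i\tau W_k/a_n}|\le\exp(-ct\min(|\tau|^{3/2},\tau^2))$ for $|\tau|\le\pi a_n/2$. The second claim follows by Fourier inversion and dominated convergence.
\end{proof}

Call \emph{bridge} the sequence $(\xi_1,\dots,\xi_{N+1})$ conditioned on $W_{N+1}=-1$. Let $\tau$ be the first time at which its walk is minimal. By the cycle lemma, the bridge shifted cyclically by $\tau$ is the depth-first sequence of outdegrees of a copy of $\T_n$. Moreover $\tau$ is uniform on $\{1,\dots,N+1\}$ and independent of this tree.

For $t<1$ and $k=\lfloor tN\rfloor$, Lemma~\ref{lem:llt} shows that the first $k$ terms of the bridge have density
\begin{equation}\label{eq:density}
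\frac{f_{1-t}(-W_k/a_n)}{f_1(0)}+o(1)
\end{equation}
with respect to the independent sequence, with a uniform error. In particular this density is bounded. By exchangeability, the same holds for any $k$ given terms. The lemma also gives
\begin{equation}\label{eq:size}
\PP_u(|\m|=n)=\frac{\PP(W_{N+1}=-1)}{N+1}\ge cn^{-5/3}.
\end{equation}

\begin{proof}[Proof of items 2 and 3 of Theorem~\ref{thm:blocks}]
Apply the bounded density to both halves of the bridge. We see that $\LB_1\le x$ w.h.p.\ if $n\PP(\xi>2x)\to0$, and that $\LB_1>x$ w.h.p.\ if $n\PP(\xi>2x)\to\infty$. If $u$ stays above some $u_0>u_C$, the tails of $\xi$ are uniformly exponential and $\LB_1=\OP(\log n)$.

If $\eps\to0$, then $n\PP(\xi>2x)\asymp n\sum_{j>x}j^{-5/2}e^{-2\theta j}$. In item~2 we have $\theta=O(n^{-2/3})$, so this tends to $0$ for $x\gg n^{2/3}$ and to $\infty$ for $x\ll n^{2/3}$. In item~3, for $x=s\log(|\eps|^3n)/(2\theta)$ with $s>0$, it equals $(|\eps|^3n)^{1-s+o(1)}$. We conclude with $2\theta\sim3\eps^2$.
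\end{proof}

\section{Scaling limits}\label{sec:limits}

\subsection{Statement of the results}

We abbreviate Gromov--Hausdorff as GH and Gromov--Hausdorff--Prokhorov as GHP, and we write $r\cdot E$ for the space $E$ with distances multiplied by $r$.

To each exponent $\psi$ of Section~\ref{sec:walk} corresponds a L\'evy tree of unit mass. It is coded by the height process of the excursion obtained by shifting a bridge of $Y$ at its minimum \cite{DLG02,Duq03}. Proposition~\ref{prop:tree} below constructs this tree and may serve as its definition. We call it $\mathcal T_\lambda$ when $\psi$ is the function $\psi_\lambda$ of \eqref{eq:psi}. With the normalisations of \cite{FS24}, we have $\mathcal T_0=\mathcal T^{(3/2)}$, and $\psi(s)=s^2$ gives $\mathcal T^{(2)}$.

Let $\X_n$ be either $\M_n$ or $\Q_n$, equipped with its graph distance and with either of the measures $\nu$ and $\pi$. The constant $\kappa$ is that of the chosen model.

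\begin{theorem}\label{thm:main}
Let $(u_n)$ be any sequence of positive numbers.
\begin{enumerate}
\item If $\lambda_n\to-\infty$, then $\displaystyle\frac{\sigma(u_n)}{2\kappa(u_n)\sqrt n}\cdot\X_n\cvd\mathcal T^{(2)}$.
\item If $\lambda_n\to\lambda\in\mathbb R$, then $\displaystyle\frac{2}{3\kappa_C\,(2n)^{1/3}}\cdot\X_n\cvd\mathcal T_\lambda$.
\item If $\eps^5n/\log^4n\to+\infty$, then $\displaystyle\Bigl(\frac3{8\eps n}\Bigr)^{1/4}\cdot\X_n\cvd\mathcal S$.
\item If $\lambda_n\to+\infty$ and $\eps^5n/\log^4n$ is bounded, then for every sequence $r_n>0$, every subsequential GH limit in distribution of $r_n^{-1}\cdot\X_n$ is a single point.
\end{enumerate}
The convergences in items 1--3 are in the GHP sense. They hold jointly for $\M_n$ and $\Q_n$, with the same limiting space.
\end{theorem}

The next result describes the geometry just below the window, and in particular in item~4. It involves three lengths:
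\[
g_n=\Bigl(\frac{8\eps n}3\Bigr)^{1/4},\qquad\ell_n=\frac{\kappa_C}{\eps},\qquad L_n=\ell_n\log(\eps^3n).
\]

\begin{theorem}\label{thm:hairy}
Assume that $\lambda_n\to+\infty$ and $\eps\to0$.
\begin{enumerate}
\item Let $\mathsf x_1,\mathsf x_2,\dots$ be independent samples from the measure of $\X_n$. If $g_n/(g_n+\ell_n)\to\alpha\in[0,1]$, then
\[
\Bigl(\frac{d(\mathsf x_a,\mathsf x_b)}{g_n+\ell_n}\Bigr)_{a<b}\cvd\Bigl(\alpha\,d_{\mathcal S}(\mathsf y_a,\mathsf y_b)+(1-\alpha)(E_a+E_b)\Bigr)_{a<b}.
\]
Here the $\mathsf y_a$ are independent samples from the measure of $\mathcal S$, and the $E_a$ are standard exponential variables, independent of each other and of everything else.
\item If $g_n/(g_n+L_n)\to\alpha'\in[0,1]$, then
\[
\frac{\diam\X_n}{g_n+L_n}\cvd\alpha'\diam\mathcal S+2(1-\alpha').
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Gromov--Prokhorov convergence is the convergence of these distance matrices \cite{GPW09}. If $\alpha<1$, the first point of the limiting matrix is at distance at least $(1-\alpha)E_1$ from all the others. This cannot happen for an independent sample from a separable space. Hence, below the window, $g_n^{-1}\cdot\X_n$ converges to $\mathcal S$ in the Gromov--Prokhorov sense if and only if $\eps^5n\to\infty$. The logarithm in Theorem~\ref{thm:main} thus separates the two topologies.
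\end{remark}

The last statement concerns a single block.

\begin{theorem}\label{thm:tutte}
As $k\to\infty$,
\[
\max_{x,y\in V(B_k)}\bigl|d_{B_k}(x,y)-d_{\varphi(B_k)}(x,y)\bigr|=\oP(k^{1/4}).
\]
Moreover, $(3/(8k))^{1/4}\cdot(B_k,\varphi(B_k))\cvd(\mathcal S,\mathcal S)$ in the GHP sense, with either measure.
\end{theorem}

The convergence of $\varphi(B_k)$ is the theorem of Addario-Berry and Albenque \cite{ABA17}, which we use. The convergence of $B_k$ with the measure $\pi$ was first proved by Stufler \cite{Stu26}.

Until Section~\ref{sec:vertices} we equip both $\m$ and $\varphi(\m)$ with the measure $\pi_\m$. By Remark~\ref{rem:measures}, this covers every case except that of maps with the uniform measure.

\subsection{Tutte's bijection on a block}\label{sec:tutte}

Put $\operatorname{dis}(\m)=\max_{x,y\in V(\m)}|d_\m(x,y)-d_{\varphi(\m)}(x,y)|$. Leh\'ericy \cite[Theorem 2]{Leh22} proved that $\operatorname{dis}(\M_{n,1})=\oP(n^{1/4})$. This passes to the largest block of $\M_{n,1}$, but that block has a random size. To reach a deterministic size we go down to a simple core, as in \cite{Stu26}. The new observation is that this core is isometrically embedded for both metrics. We then only have to transfer a convergence in probability, for which contiguity is enough.

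\begin{proof}[Proof of Theorem~\ref{thm:tutte} for the measure $\pi$]
A \emph{filling} is a $2$-connected map whose root face has degree $2$; the single edge is one. Deleting one of the two outer edges identifies the fillings with $i\ge2$ edges with the loopless $2$-connected maps with $i-1$ edges. We say that a $2$-connected map $\bl$ has \emph{core} $\mathfrak s$ if $\mathfrak s$ is simple and $2$-connected, $|\mathfrak s|>|\bl|/2$, and $\bl$ is obtained by replacing each edge of $\mathfrak s$ with a filling. There is at most one core.

Let $S_k$ be the core of $B_k$, rooted uniformly. By \cite[Theorem 7]{BFSS01}, there is a positive continuous probability density $\mathcal A$ such that, uniformly for bounded $x$,
\begin{equation}\label{eq:airy}
\PP\bigl(|S_k|=\lfloor\tfrac45k+xk^{2/3}\rfloor\bigr)\sim k^{-2/3}\mathcal A(x).
\end{equation}
In particular the core exists w.h.p. Given $|S_k|=j$, it is uniform and independent of the fillings, which form a uniform $j$-tuple with $k$ edges in total.

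\emph{The fillings are small.} Give weight $(4/27)^i$ to each filling with $i$ edges. The resulting law of the size has mean $5/4$ and point probabilities equivalent to $ci^{-5/2}$. The sizes of the $j$ fillings are independent samples of this law, conditioned to add up to $k$. When $j=\frac45k+O(k^{2/3})$, Gnedenko's local limit theorem shows that the conditioning multiplies the law of one size by a bounded factor. So w.h.p.\ all fillings have at most $k^{7/10}$ edges. By \eqref{eq:diam}, w.h.p.\ they all have diameter at most $k^{2/11}$.

\emph{The core is isometrically embedded.} This is clear for $\mathfrak s$ in $\bl$, because a filling is attached to two adjacent vertices. Next, $\varphi(\mathfrak s)$ is a subgraph of $\varphi(\bl)$, and the rest of $\varphi(\bl)$ lies inside its faces. Two distinct vertices of such a face are either adjacent, or have the same colour and are at distance $2$. As $\varphi(\bl)$ is bipartite, it contains no shorter path between them. So $\varphi(\mathfrak s)$ is isometrically embedded in $\varphi(\bl)$. Using $d_{\varphi(\bl)}\le2d_\bl$, we conclude that w.h.p.
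\begin{equation}\label{eq:dis}
\operatorname{dis}(S_k)\le\operatorname{dis}(B_k)\le\operatorname{dis}(S_k)+6k^{2/11}.
\end{equation}

\emph{Contiguity.} Let $B'_k$ be the largest block of $\M_{3k,1}$, and $S'_k$ its core. The block $B_k'$ is uniform given its size, and $|B'_k|=k+\OP(k^{2/3})$ \cite{BFSS01,FS24}. Fix $\Lambda>0$. Applying \eqref{eq:airy} conditionally on $|B'_k|$, we find $C_\Lambda$ such that, for $k$ large,
\[
\PP(|S_k|=j)\le C_\Lambda\,\PP(|S'_k|=j)\qquad\text{whenever }|j-\tfrac45k|\le\Lambda k^{2/3}.
\]
Both cores are uniform given their sizes, and $|S_k|=\frac45k+\OP(k^{2/3})$. Hence a property that holds w.h.p.\ for $S'_k$ also holds w.h.p.\ for $S_k$.

Now $\operatorname{dis}(S'_k)\le\operatorname{dis}(B'_k)\le\operatorname{dis}(\M_{3k,1})=\oP(k^{1/4})$. Therefore $\operatorname{dis}(S_k)=\oP(k^{1/4})$, and \eqref{eq:dis} proves the first assertion. Every white vertex has a black neighbour, so the GHP distance between the rescaled spaces $B_k$ and $\varphi(B_k)$ tends to $0$ in probability. The second assertion then follows from \cite{ABA17}.
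\end{proof}

\subsection{The supercritical and critical cases}\label{sec:trees}

We keep the notation of Section~\ref{sec:walk} and put $h_n=N/a_n$. Thus $h_n=2\sqrt n/\sigma$ in item~1 of Theorem~\ref{thm:main}, and $h_n=\frac32N^{1/3}$ in item~2. In both cases $cn^{1/3}\le h_n=o(n)$. Let $v_0,\dots,v_N$ be the vertices of $\T_n$ in depth-first order.

\begin{proposition}\label{prop:tree}
The process $(|v_{\lfloor Nt\rfloor}|/h_n)_{0\le t\le1}$ converges in distribution, for the uniform norm, to a continuous process whose law depends only on $\psi$. Consequently $h_n^{-1}\cdot\T_n$, with its uniform measure, converges in the GHP sense to the tree coded by this process.
\end{proposition}

\begin{proof}
\emph{Forests.} Let $H_k=\#\{0\le i<k:W_i=\min_{i\le l\le k}W_l\}$ be the height process of the walk. We use the theorem of Duquesne and Le Gall \cite[Theorem 2.3.1 and Corollary 2.5.1]{DLG02}, stated for general scalings in \cite[Appendix B.2.3]{BDW21}. It assumes that $a_n,h_n\to\infty$, that $W_N/a_n\cvd Y_1$, that $\int^\infty ds/\psi(s)<\infty$, and that $\liminf(1-q_{\lfloor\delta h_n\rfloor})^{a_n}>0$ for all $\delta>0$. Its conclusion is
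\begin{equation}\label{eq:DLG}
\bigl(W_{\lfloor Nt\rfloor}/a_n,\ H_{\lfloor Nt\rfloor}/h_n\bigr)_{t\ge0}\cvd(Y,\mathsf H),
\end{equation}
where $\mathsf H$ is the continuous height process of $Y$. Only the last assumption remains to be checked. By Lemma~\ref{lem:height} and \eqref{eq:an},
\[
a_n\,q_{\lfloor\delta h_n\rfloor}\le C\Bigl(\frac{a_n^3}{\delta^2N^2}+\frac{a_n^2}{\delta\sigma^2N}\Bigr)=O(1),
\]
so it holds.

\emph{Tightness.} For $i<k$ we have
\[
H_k-\min_{i\le l\le k}H_l=\#\{i\le l<k:W_l=\min_{l\le l'\le k}W_{l'}\},
\]
which depends only on $\xi_{i+1},\dots,\xi_k$. The outdegrees of $\T_n$ are a cyclic shift of the bridge. Every cyclic interval of length at most $N/4$ lies in one of four fixed cyclic intervals of length $\lfloor3N/4\rfloor$, on each of which the bridge has a bounded density. So \eqref{eq:DLG} gives, for all $\eta>0$,
\begin{equation}\label{eq:rise}
\lim_{\delta\to0}\limsup_{n\to\infty}\PP\bigl(|v_k|-|v_i|\ge\eta h_n\text{ for some }i<k\le i+\delta N\bigr)=0 .
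\end{equation}

To control descents, suppose that $|v_i|-|v_k|\ge r:=\lceil\eta h_n\rceil$ with $i<k\le i+\delta N$. Let $v$ be the ancestor of $v_i$ at distance $r$. The subtree of $v$ is fully explored before time $k$, so at most $\delta N$ of its vertices come after $v_i$. In the mirror image of $\T_n$, the vertex $v_i$ is then visited at most $r+\delta N\le2\delta N$ steps after $v$, and is higher by $r$. The mirror image has the same law as $\T_n$. Hence \eqref{eq:rise} also controls descents, and the processes are tight with continuous limits.

\emph{Identification.} Fix $0<\eta<\delta<1/4$. In the bridge, $H_{\tau+i}=|v_i|$ as long as $\tau+i\le N$. Let $\tau'$ be the first time at which the walk reaches its minimum on $[0,(1-\eta)N]$. Then $\tau'=\tau$ with probability at least $1-\eta-o(1)$.

Let $G$ be a bounded continuous functional of paths on $[0,1-2\delta]$. Let $\chi\ge0$ be continuous, supported in $[0,\delta]$, with integral $1$. Since $\tau$ is uniform and independent of the tree,
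\[
\EE\,G\bigl(|v_{\lfloor N\cdot\rfloor}|/h_n\bigr)=\EE^{\mathrm{bridge}}\Bigl[\chi(\tau'/N)\,G\bigl(H_{\tau'+\lfloor N\cdot\rfloor}/h_n\bigr)\Bigr]+O(\eta)+o(1).
\]
The last expectation involves only the first $(1-\eta)N$ terms of the bridge. Almost surely $Y$ reaches its infimum on $[0,1-\eta]$ at a unique time. So by \eqref{eq:density} and \eqref{eq:DLG}, this expectation converges to a limit that depends only on $\psi,\eta,\chi$ and $G$. Letting $\eta\to0$ determines the law of every subsequential limit on $[0,1-2\delta]$ in terms of $\psi$. As $\delta$ is arbitrary, the process converges.

Finally, the distance from $v_i$ to $v_k$ differs by at most $2$ from $|v_i|+|v_k|-2\min_{i\le l\le k}|v_l|$. This gives the GHP convergence.
\end{proof}

For constant $u\ge u_C$ the limit is known \cite{Ald93,Duq03,FS24}. This identifies the trees associated with $s^2$ and $\psi_0$ as $\mathcal T^{(2)}$ and $\mathcal T^{(3/2)}$.

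\begin{proof}[Proof of items 1 and 2 of Theorem~\ref{thm:main}]
Let $\Delta$ be the largest diameter of a block. By Theorem~\ref{thm:blocks} and \eqref{eq:diam}, w.h.p.\ $\Delta\le n^{2/11}$. By Lemma~\ref{lem:bad} and \eqref{eq:size}, $\T_n$ has a bad vertex with probability at most $Cn^{8/3}e^{-c\log^2n}\to0$. So w.h.p.\ \eqref{eq:lln} holds for all $v$. As $\T_n$ has height $\OP(h_n)$, we get $\max_v|R(v)-\kappa|v||=\oP(h_n)$.

Let $v''$ be the last common ancestor of $v$ and $v'$. A path from $x_\varnothing$ to $x_v$ or to $x_{v'}$ comes within distance $1$ of $x_{v''}$. A path from $x_v$ to $x_{v'}$ comes within distance $\Delta$ of $x_{v''}$. Hence
\[
\bigl|d(x_v,x_{v'})-R(v)-R(v')+2R(v'')\bigr|\le2\Delta+4,
\]
and therefore
\[
\max_{v,v'}\bigl|d(x_v,x_{v'})-\kappa\,d_{\T_n}(v,v')\bigr|=\oP(h_n).
\]
The image of $v\mapsto x_v$ is within distance $1$ of every vertex, and this function sends the uniform measure on $\T_n\setminus\{\varnothing\}$ to $\pi_{\M_n}$. So in both models the GHP distance between $(\kappa h_n)^{-1}\cdot\X_n$ and $h_n^{-1}\cdot\T_n$ tends to $0$ in probability. We conclude by Proposition~\ref{prop:tree}, noting that $\kappa(u_n)\to\kappa_C$ in item~2.
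\end{proof}

\subsection{The subcritical case}\label{sec:sub}

For a signed measure $\mu$ on a metric space, let $\|\mu\|$ be the supremum of $\int f\,d\mu$ over $1$-Lipschitz functions $f$ bounded by $1$. If $\|\mu_n-\mu'_n\|\to0$ for probability measures $\mu_n$ and $\mu_n'$, then their Prokhorov distance tends to $0$. The following lemma is a variant of an argument of \cite{ABW17}.

\begin{lemma}\label{lem:exch}
Consider a GH-tight sequence of random finite metric spaces, each with marked points $z_1,\dots,z_r$ and weights $w_1,\dots,w_r\ge0$ of sum at most $1$. Suppose that the weights are exchangeable given the marked space, and that $\max_iw_i\to0$ in probability. Then $\|\sum_i(w_i-\bar w)\delta_{z_i}\|\to0$ in probability, where $\bar w$ is the average weight.
\end{lemma}

\begin{proof}
Condition on the marked space and on the multiset of weights. For any set $I$ of indices, $\sum_{i\in I}(w_i-\bar w)$ is centred, with variance at most $\sum_iw_i^2\le\max_iw_i$. Apply this to the cells of a partition of the space into a tight number of sets of diameter at most $\delta$, and let $\delta\to0$.
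\end{proof}

Assume now that $\lambda_n\to+\infty$, and re-root in the largest block as in Proposition~\ref{prop:structure}. For quadrangulations, $\GB$ stands for $\varphi(\GB)$. By that proposition and Theorem~\ref{thm:tutte}, jointly in the two models,
\begin{equation}\label{eq:giant}
g_n^{-1}\cdot\GB\cvd\mathcal S .
\end{equation}

Let $z_i$ be the vertex of $\GB$ at which $\PM_i$ is attached, so that $\frac1{2K}\sum_i\delta_{z_i}=\pi_\GB$. For $v\in T_i$, we now let $|v|$ be the height of $v$ in $T_i$, and $R(v)=d(z_i,x_v)$. A path that leaves the $i$-th pendant part comes within distance $1$ of $z_i$. Thus
\begin{equation}\label{eq:sum}
\bigl|d(x_v,x_{v'})-R(v)-R(v')-d(z_i,z_{i'})\bigr|\le4\qquad\text{for }v\in T_i,\ v'\in T_{i'},\ i\ne i'.
\end{equation}

\begin{lemma}\label{lem:hair}
W.h.p., \eqref{eq:lln} holds for all vertices of $T_1,\dots,T_{2K}$, and these trees have height at most $2\eps^{-1}\log n$. Suppose moreover that $\eps\to0$, and fix $\delta\in(0,1)$. Then w.h.p.\ all the heights are at most $(1+\delta)\eps^{-1}\log(\eps^3n)$, and the number of trees of height at least $(1-\delta)\eps^{-1}\log(\eps^3n)$ tends to infinity in probability.
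\end{lemma}

\begin{proof}
By Proposition~\ref{prop:structure}, it suffices to consider $j=\lfloor\frac32\eps n\rfloor$ independent maps of law $\PP_u$. By Lemma~\ref{lem:bad}, they contain on average at most $2(j/\eps)e^{-c\log^2n}\to0$ bad vertices. W.h.p.\ they have $O(n)$ blocks, all of size at most $n^{7/10}$, so \eqref{eq:diam} applies. This proves the first claim.

The number of trees of height at least $h$ is binomial with mean $jq_h$. By Lemma~\ref{lem:height}, this mean is at most $2ne^{-\eps h}$. If $\eps\to0$ and $h\sim s\,\eps^{-1}\log(\eps^3n)$ with $s>0$, the mean is of order $\eps^3n\,m^h=(\eps^3n)^{1-s+o(1)}$. The other claims follow.
\end{proof}

Since $g_n^4\ell_n\asymp n$, we always have $g_n+\ell_n\ge cn^{1/5}$. As $\frac2{11}<\frac15$, the estimate \eqref{eq:lln} therefore reads
\begin{equation}\label{eq:radial}
R(v)=(\kappa_C+o(1))\,|v|+o(g_n+\ell_n),\qquad\text{uniformly in }v.
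\end{equation}

\begin{proof}[Proof of item 3 of Theorem~\ref{thm:main}]
The hypothesis says that $\eps^{-1}\log n=o(g_n)$. By Lemma~\ref{lem:hair} and \eqref{eq:radial}, every vertex of the $i$-th pendant part is within distance $\oP(g_n)$ of $z_i$, uniformly in $i$. So $g_n^{-1}\cdot\X_n$ is GHP-close to $g_n^{-1}\cdot\GB$ equipped with the measure $\sum_i(\#T_i/N)\,\delta_{z_i}$. By \eqref{eq:forest} and Lemma~\ref{lem:exch}, this measure is close to $\pi_\GB$. We conclude by \eqref{eq:giant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hairy}]
For item~1, apply \eqref{eq:forest} to $F=\#\{v:|v|\le x/\eps\}$, whose mean is $\sum_{h\le x/\eps}m^h=\eps^{-1}(1-e^{-x}+o(1))$. We see that the empirical distribution of $\eps|v|$ over the $N$ vertices of the forest converges in probability to the standard exponential law.

The sample $\mathsf x_1,\dots,\mathsf x_k$ is the image by $v\mapsto x_v$ of $k$ independent uniform vertices of the forest. Their heights, multiplied by $\eps$, thus converge to $E_1,\dots,E_k$. By \eqref{eq:forest}, w.h.p.\ they lie in distinct trees. Given this event, $K$, $\GB$ and the heights, exchangeability shows that the indices of these trees form a uniform $k$-tuple of distinct elements of $\{1,\dots,2K\}$. The corresponding points $z_i$ are thus close in total variation to an independent sample of $\pi_\GB$. Item~1 now follows from \eqref{eq:giant}, \eqref{eq:sum} and \eqref{eq:radial}.

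For item~2, Lemma~\ref{lem:hair} and \eqref{eq:radial} give
\[
\diam\X_n\le\diam\GB+2L_n+\oP(g_n+L_n).
\]
For the converse, fix $\delta>0$ and let $I$ be the set of indices of the trees of height at least $(1-\delta)\eps^{-1}\log(\eps^3n)$. Its size tends to infinity in probability. Given its size and $K$, it is a uniform subset of $\{1,\dots,2K\}$, independent of $\GB$. The measure of $\mathcal S$ has full support, so by \eqref{eq:giant} the set $\{z_i:i\in I\}$ is $\oP(g_n)$-dense in $\GB$. Choose $i\ne i'$ in $I$ with $d(z_i,z_{i'})\ge\diam\GB-\oP(g_n)$, and apply \eqref{eq:sum} to highest vertices of $T_i$ and $T_{i'}$. This gives
\[
\diam\X_n\ge\diam\GB+2(1-\delta)L_n-\oP(g_n+L_n).
\]
We conclude by letting $\delta\to0$ and using \eqref{eq:giant}.
\end{proof}

\begin{proof}[Proof of item 4 of Theorem~\ref{thm:main}]
Here $\eps\to0$ and $(g_n/L_n)^4\asymp\eps^5n/\log^4(\eps^3n)$. This ratio is bounded: either $\eps^5n\le1$, or $\log(\eps^3n)\ge\frac25\log n$. So $\diam\X_n=\OP(L_n)$ by Theorem~\ref{thm:hairy}, and the limit is a point along any subsequence on which $r_n/L_n\to\infty$.

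On the other hand, take $\delta=1/4$ in Lemma~\ref{lem:hair}. By \eqref{eq:sum} and \eqref{eq:radial}, $\X_n$ contains a set of vertices at mutual distances at least $L_n$, whose size tends to infinity in probability. So $r_n^{-1}\cdot\X_n$ is not GH-tight along any subsequence on which $r_n/L_n$ is bounded.
\end{proof}

\subsection{The uniform measure on the vertices of a map}\label{sec:vertices}

It remains to replace $\pi$ by $\nu$ for maps. Every vertex other than the root vertex is a non-root vertex of exactly one block. Put $\mathsf n(v)=|V(\bl_v)|-1$ if $v$ is internal and $\mathsf n(v)=0$ otherwise, and let $k_v$ be the outdegree of $v$. Given the tree, the $\mathsf n(v)$ are independent and $0\le\mathsf n(v)\le k_v/2$. By duality and Euler's formula, $\mathsf n(v)$ has mean $k_v/4$.

\paragraph{Items 1 and 2 of Theorem~\ref{thm:main}.} By Theorem~\ref{thm:blocks}, $\sum_vk_v^2=\oP(n^2)$. By \eqref{eq:density}, the walk of the bridge is $\OP(a_n)$ in supremum norm. Kolmogorov's inequality then gives, uniformly in $k$,
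\[
\sum_{i<k}\mathsf n(v_i)=\frac14\sum_{i<k}k_{v_i}+\oP(n)=\frac k4+\oP(n).
\]
The limiting height process is continuous. So at scale $h_n$ the probability proportional to $\mathsf n$ is close to the uniform measure on $\T_n$. The vertices counted by $\mathsf n(v)$ lie within distance $\Delta=\oP(h_n)$ of $x_v$, and the result follows.

\paragraph{Theorem~\ref{thm:tutte}.} Let $\gamma(\m)=\|\nu_\m-\pi_\m\|$, computed with the distance $k^{-1/4}d_\m$. We must show that $\gamma(B_k)\to0$ in probability.

We start with the uniform map $\M_{3k,1}$. Encode its quadrangulation by a uniform labelled plane tree, using the Cori--Vauquelin--Schaeffer bijection. The colour of a vertex is determined by the parity of its label. Given the tree, the signs $(-1)^{\text{label}}$ of two vertices at tree distance $l$ have product of mean $(-1/3)^l$, and the tree distance between two uniform vertices tends to infinity.

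Cut the contour into a fixed number of equal intervals, and group the vertices according to the interval of their first visit. By a second moment computation, the numbers of black and white vertices in each group differ by $\oP(k)$. By tightness of the label process \cite{CS04}, the groups have small diameter at scale $k^{1/4}$ when the intervals are short. So the uniform measure on black vertices is close to the uniform measure on all vertices of the quadrangulation. Remark~\ref{rem:measures} and Leh\'ericy's theorem now give $\gamma(\M_{3k,1})\to0$ in probability.

Next, let $\mathfrak c\subset\m$ be one of the inclusions $B'_k\subset\M_{3k,1}$, $S'_k\subset B'_k$ and $S_k\subset B_k$. By Sections~\ref{sec:tutte} and~\ref{sec:sub}, $\m$ is obtained from $\mathfrak c$ by attaching exchangeable pieces to its edges or half-edges. These pieces have size $\oP(k)$ and diameter $\oP(k^{1/4})$, and the spaces $k^{-1/4}\cdot\mathfrak c$ are GH-tight. W.h.p.\ all these maps have between $ck$ and $Ck$ vertices, because a simple planar map with $j$ edges has at least $j/3$ vertices. With $\varrho=|V(\mathfrak c)|/|V(\m)|$, Lemma~\ref{lem:exch} gives
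\begin{equation}\label{eq:proj}
\|\pi_\m-\pi_{\mathfrak c}\|=\oP(1),\qquad\|\nu_\m-\varrho\,\nu_{\mathfrak c}-(1-\varrho)\,\pi_{\mathfrak c}\|=\oP(1).
\end{equation}
Hence $\gamma(\m)=\varrho\,\gamma(\mathfrak c)+\oP(1)$, with $\varrho\ge c$ w.h.p. The convergence $\gamma\to0$ therefore passes from $\M_{3k,1}$ to $B'_k$ and then to $S'_k$. It passes to $S_k$ by contiguity, and finally to $B_k$.

\paragraph{The subcritical case.} We have just seen that $|V(\GB)|\ge c\eps n$ w.h.p. By \eqref{eq:forest}, the pendant maps contribute $mn/2+\oP(n)$ further vertices. So $|V(\M_n)|\ge cn$ w.h.p.

In item~3 of Theorem~\ref{thm:main}, the estimates \eqref{eq:proj} then hold for $\GB\subset\M_n$ at scale $g_n$. Since $\nu_\GB$ is close to $\pi_\GB$, so is $\nu_{\M_n}$.

In Theorem~\ref{thm:hairy}, the block $\GB$ carries a vanishing fraction of the vertices. Apply \eqref{eq:forest} to $F=\sum_{|v|\le x/\eps}\mathsf n(v)$, whose mean is $\frac m4\sum_{h\le x/\eps}m^h$. This gives the same exponential law for the heights. W.h.p.\ the vertices counted by $\mathsf n(v)$ lie within distance $n^{2/11}$ of $x_v$, and the rest of the proof is unchanged. This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:hairy} and~\ref{thm:tutte}.\qed

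\section{Concluding remarks and perspectives}

\paragraph{The ends of the window.} Our theorems hold along arbitrary sequences, so a diagonal extraction describes $\mathcal T_\lambda$ for large $|\lambda|$. Comparing item~2 of Theorem~\ref{thm:main} with item~1 and \eqref{eq:near}, we obtain $\frac34|\lambda|^{-1/2}\cdot\mathcal T_\lambda\cvd\mathcal T^{(2)}$ as $\lambda\to-\infty$. Comparing it with Theorem~\ref{thm:hairy}, we obtain that $\lambda\diam(\mathcal T_\lambda)/\log\lambda\to6$ in probability as $\lambda\to+\infty$. In particular, the trees $\mathcal T_\lambda$ are not all multiples of the stable tree.

\paragraph{Perspectives.} The exponent $1/3$ comes from the tail $j^{-5/2}$ of the block sizes. The exponent $1/5$ comes from balancing $(\eps n)^{1/4}$ against $1/\eps$. We therefore expect the same two thresholds for the other decompositions listed in \cite{BFSS01,FS24}, though we have not proved this. It would also be natural to condition on the exact number of blocks, and to look for a coupling of the maps for different weights under which $(\mathcal T_\lambda)_{\lambda\in\mathbb R}$ becomes a process.

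\end{document}
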